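# Quantization of orbital varieties and Freudenthal's formula

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

**1.1.** Let $\mathfrak g=\mathfrak n^-\oplus\mathfrak h\oplus\mathfrak n$ be a complex semisimple Lie algebra. An orbital variety $\mathcal V$ is an irreducible component of the intersection of $\mathfrak n$ with a nilpotent orbit. It is Lagrangian in that orbit, so the orbit method suggests that the functions on it should form a highest weight module.

Let $I\subset S(\mathfrak n^-)$ be the ideal of $\overline{\mathcal V}$ and put $R=S(\mathfrak n^-)/I$. As in [JM, 1.3], a highest weight module with highest weight vector $v$ is a *strong quantization* of $\mathcal V$ if $\operatorname{gr}\operatorname{Ann}_{U(\mathfrak n^-)}v=I$. The problem is to decide when such a module exists and what its highest weight can be.

**1.2.** The answer was known for particular families. Joseph [J3] treated the minimal orbit and found that quantization can fail. Orbital varieties in an abelian nilradical are studied through unitary highest weight modules [J2]. Joseph and Melnikov [JM] quantized the hypersurface orbital varieties of $\mathfrak{sl}_n$ by simple modules with integral highest weight, as a step towards all orbital varieties of $\mathfrak{sl}_n$.

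Since then Williamson [W] has found simple highest weight modules for $\mathfrak{sl}_{12}$ with reducible associated variety. This contradicts the irreducibility theorem quoted in [JM, 1.7], which we shall not use. There is a general criterion for quantizing a *smooth* Lagrangian subvariety of a *smooth* symplectic variety [BGKP], but it does not apply to closures of orbital varieties.

The method of [JM] is to find a module whose character can be computed and to compare it with $R$. We go the other way and build the module from $R$. This gives a criterion valid in every type and for every nilpotent orbit.

**1.3.** There is an easy necessary condition. Write
$$\operatorname{ch}R\cdot\prod_{\alpha>0}(1-e^{-\alpha})=\sum_\gamma c(\gamma)e^{-\gamma},\qquad \kappa_\lambda(\gamma)=(\lambda+\rho,\gamma)-\tfrac12(\gamma,\gamma).$$
The sum is finite. If $\mathcal V$ has a strong quantization of highest weight $\lambda$, then the Casimir element forces $\lambda$ into the affine subspace
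$$\mathcal A(\mathcal V)=\{\lambda\in\mathfrak h^*\mid \kappa_\lambda(\gamma)=0\text{ whenever }c(\gamma)\ne0\}.$$
Equivalently, the weight multiplicities of $R$, shifted by $\lambda$, obey Freudenthal's recursion formula.

**1.4.** Our main result is that this numerical condition is also sufficient, on an explicit open convex set of weights. Let $\Omega(\mathcal V)$ be the set of real $\lambda$ such that $\kappa_\lambda(\gamma)<0$ whenever $-\gamma$ is the weight of a non-constant Borel semi-invariant in $R$. We prove (2.8) that

> *for $\lambda\in\Omega(\mathcal V)$, the simple module $L(\lambda)$ is a strong quantization of $\mathcal V$ if and only if $\lambda\in\mathcal A(\mathcal V)$.*

No hypothesis is made on the singularities of $\overline{\mathcal V}$, and the condition need only be tested at the weights of a set of equations. If $\mathcal A(\mathcal V)$ meets $\Omega(\mathcal V)$, then the highest weights of the strong quantizations of $\mathcal V$ are exactly the points of $\mathcal A(\mathcal V)$ (4.2).

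**1.5.** Steinberg's construction attaches to each real $\lambda$ an orbital variety $\mathcal V_\lambda$. Every orbital variety arises in this way, and $\lambda\in\Omega(\mathcal V_\lambda)$ always holds (2.4). For $\mathfrak{sl}_n$ this gives a complete answer for quantizations of the kind constructed in [JM]. We show (4.3) that

> *for $\mathfrak g=\mathfrak{sl}_n$ and $\lambda$ integral, $L(\lambda)$ is a strong quantization of $\mathcal V$ if and only if $\mathcal V=\mathcal V_\lambda$ and $\lambda\in\mathcal A(\mathcal V)$.*

Thus the formal character of $R$ decides the question. We recover the hypersurface case and give examples in arbitrary codimension (4.7). We also exhibit an orbital variety of $\mathfrak{sl}_6$ with no simple strong quantization (4.8).

**1.6.** On $\Omega(\mathcal V)$ the criterion is equivalent to the existence of a half-form structure, that is, a quantization to first order. So first order implies all orders. A half-form structure always exists if $\overline{\mathcal V}$ is a complete intersection, or is normal and $\mathbb Q$-Gorenstein (4.4). For normal $\overline{\mathcal V}$, strong quantization can be tested in codimension one (4.6). We also bound the weights of all syzygies (3.8), and show that the weights of the equations of a complete intersection form a system of positive roots (4.5).

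**1.7.** The proof is finite-dimensional linear algebra. We put a Hermitian metric on $R$ by solving a quadratic equation on one weight space after another. The adjoints of multiplication and of the Poisson action then give candidates for the action of $\mathfrak g$. The defects in the commutation relations at $\gamma$ have total squared norm $-\kappa_\lambda(\gamma)^2c(\gamma)$.

The plan is modelled on Simpson's theorem [Si] that a stable Higgs bundle with vanishing Chern numbers is flat. The equation for the metric is a moment map equation of the kind studied in [Ki, BK]. The operators come from Kostant [Ko]. The alternating signs are those of the Schmid–Vilonen conjecture [SV] (see also [DV]), although no Hodge modules are used.

**1.8.** One case is left open. If $\mathcal A(\mathcal V)$ is non-empty but misses $\Omega(\mathcal V)$, we do not decide whether $\mathcal V$ has a strong quantization. In $\mathfrak{sl}_n$ such a quantization could not be simple with integral highest weight.

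## 2. Preliminaries and statement of the criterion

**2.1.** Let $\Delta^+$ be the set of positive roots, with a fixed total order, and let $Q^+$ be the monoid it generates. Write $\eta\le\gamma$ if $\gamma-\eta\in Q^+$. Let $\mathbf B$ be the Borel subgroup with Lie algebra $\mathfrak b=\mathfrak h\oplus\mathfrak n$. Identify $\mathfrak g$ with $\mathfrak g^*$ by an invariant form $(\ ,\ )$ which is positive definite on real weights.

Choose root vectors $e_\alpha\in\mathfrak n$ and $f_\alpha\in\mathfrak n^-$ with real structure constants and $(e_\alpha,f_\alpha)=1$, which are interchanged by an anti-automorphism fixing $\mathfrak h$. The Verma module $M(\lambda)$ and its simple quotient $L(\lambda)$ have highest weight $\lambda$.

We write $U_p(\cdot)$ for the degree filtration, $\{\ ,\ \}$ for the Poisson bracket, and $[x,y]_+=xy+yx$.

**2.2.** Fix an orbital variety $\mathcal V$, and let $J=I+S(\mathfrak g)\mathfrak b$ be the ideal of $\overline{\mathcal V}$ in $S(\mathfrak g)$. Both $I$ and $J$ are *involutive*, that is, closed under the Poisson bracket [J1, 7.3]. Let $R_\gamma$ be the subspace of $R=S(\mathfrak g)/J$ of weight $-\gamma$. It is finite-dimensional and is graded by degree: $R_\gamma=\bigoplus_pR_\gamma^p$. Define
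$$a_\alpha:R^p_\gamma\to R^{p+1}_{\gamma+\alpha},\quad r\mapsto f_\alpha r,\qquad\qquad b_\alpha:R^p_\gamma\to R^p_{\gamma-\alpha},\quad r\mapsto\{e_\alpha,r\}.$$
The $a_\alpha$ commute, and the $b_\alpha$ define an action of $\mathfrak n$. Moreover
$$[b_\alpha,a_\beta]=\sum_{\delta\in\Delta^+}([e_\alpha,f_\beta],e_\delta)\,a_\delta,\qquad \sum_\alpha a_\alpha b_\alpha=0.\tag{1}$$
The first relation is the Leibniz rule. The second follows by reducing $\{C,r\}=0$ modulo $J$, where $C\in S^2(\mathfrak g)$ is the Casimir element.

**2.3.** Define $c(\gamma)$, $\kappa_\lambda$, $\mathcal A(\mathcal V)$ and $\Omega(\mathcal V)$ as in 1.3 and 1.4. A semi-invariant is a non-zero weight vector of $R$ killed by all the $b_\alpha$. We write $\kappa$ for $\kappa_\lambda$ when $\lambda$ is fixed.

The subspace $\mathcal A(\mathcal V)$ is defined over $\mathbb Q$. The set $\Omega(\mathcal V)$ is convex. It is also open in $\mathfrak h^*_{\mathbb R}$, since only finitely many $\gamma$ can satisfy $\kappa_\lambda(\gamma)\ge0$ as $\lambda$ ranges over a bounded set.

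**2.4.** For real $\lambda$, let $\mathfrak n_\lambda$ be the span of the $e_\alpha$ with $(\lambda+\rho,\alpha)\le0$. Choose $w$ in the Weyl group so that $-w\rho$ lies in the same chamber as $\lambda+\rho-\epsilon\rho$ for small $\epsilon>0$. Then $\mathfrak n_\lambda=\mathfrak n\cap w\mathfrak n$. By Steinberg [St1], $\overline{\mathbf B\mathfrak n_\lambda}$ is the closure of an orbital variety $\mathcal V_\lambda$, and all orbital varieties are obtained in this way.

**Lemma.** *One has $\lambda\in\Omega(\mathcal V_\lambda)$.*

*Proof.* A semi-invariant on $\overline{\mathcal V}_\lambda$ has non-zero restriction to $\mathfrak n_\lambda$. If its weight is $-\gamma\neq0$, then $\gamma$ is a sum of roots $\alpha$ with $(\lambda+\rho,\alpha)\le0$. Hence $\kappa(\gamma)<0$. ∎

**2.5. Definition.** A *half-form structure of weight $\lambda$* on $\mathcal V$ is a linear map $s:J\to R$ such that, for $a\in S(\mathfrak g)$, $u\in J$ and $x\in\mathfrak b$,
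$$s(au)=a\,s(u)-\tfrac12\{a,u\},\qquad s(\{x,u\})=\{x,s(u)\},\qquad s(x)=\lambda(x).\tag{2}$$

This is a version, for a singular variety, of the familiar half-form condition (compare [BGKP]).

**Lemma.** *Let $M=U(\mathfrak g)v$ be a highest weight module of highest weight $\lambda$, and put $J'=\operatorname{gr}\operatorname{Ann}_{U(\mathfrak g)}v$. There is a linear map $s':J'\to S(\mathfrak g)/J'$ satisfying (2). In particular, a strong quantization of $\mathcal V$ yields a half-form structure.*

*Proof.* Let $\sigma:S(\mathfrak g)\to U(\mathfrak g)$ be symmetrization. For $a,u$ homogeneous of degrees $k,l$ one has
$$\sigma(a)\sigma(u)\equiv\sigma(au)+\tfrac12\sigma(\{a,u\})\pmod{U_{k+l-2}(\mathfrak g)}.\tag{3}$$
If $u\in J'$, then $\sigma(u)v\in U_{l-1}(\mathfrak g)v$. Let $s'(u)$ be its class in degree $l-1$ of $\operatorname{gr}M=S(\mathfrak g)/J'$.

The first identity of (2) follows from (3). The second holds because $\sigma(\{x,u\})v=(x-\lambda(x))\sigma(u)v$, and $x-\lambda(x)$ induces $\{x,\cdot\}$ on $\operatorname{gr}M$. The third is clear. Finally $J'=\operatorname{gr}\operatorname{Ann}_{U(\mathfrak n^-)}v+S(\mathfrak g)\mathfrak b$, so $J'=J$ for a strong quantization. ∎

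**2.6.** We need Kostant's operators for maps which are not yet known to define a representation.

Let $\Lambda=\Lambda(\mathfrak n^-)$, with the exterior monomials in the $f_\alpha$ as orthonormal basis, and let $\Lambda_\eta$ be its subspace of weight $-\eta$. Let $\varepsilon_\alpha$ be exterior multiplication by $f_\alpha$, and let $\iota_\alpha$ be its adjoint. Let $d_0$ be the Chevalley–Eilenberg differential of $\Lambda\cong\Lambda(\mathfrak n^*)$, and let $\partial_0$ be its adjoint. Then
$$\begin{aligned}
[d_0,\varepsilon_\delta]_+&=-\textstyle\sum_{\alpha<\beta}([e_\alpha,e_\beta],f_\delta)\,\varepsilon_\alpha\varepsilon_\beta,\\
[d_0,\iota_\delta]_+&=-\textstyle\sum_{\alpha,\beta}([e_\alpha,f_\beta],e_\delta)\,\varepsilon_\alpha\iota_\beta,\\
[\partial_0,\varepsilon_\delta]_+&=-\textstyle\sum_{\alpha,\beta}([e_\alpha,f_\beta],f_\delta)\,\varepsilon_\alpha\iota_\beta,\\
[\partial_0,d_0]_+&=(\rho,\eta)-\tfrac12(\eta,\eta)\quad\text{on }\Lambda_\eta.
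\end{aligned}\tag{4}$$
The first line is the definition of $d_0$. The second is Cartan's formula and the third is its adjoint. The last is Kostant's formula for trivial coefficients [Ko, Theorem 5.7].

Now let $M=\bigoplus_{\gamma\in Q^+}M_\gamma$ be any graded vector space, and let $\mathfrak h$ act on $M_\gamma$ by $\lambda-\gamma$. Take arbitrary linear maps $E_\alpha:M_\gamma\to M_{\gamma-\alpha}$ and $F_\alpha:M_\gamma\to M_{\gamma+\alpha}$. Extend $e_\alpha\mapsto E_\alpha$, $f_\alpha\mapsto F_\alpha$ and the action of $\mathfrak h$ to a linear map $X:\mathfrak g\to\operatorname{End}M$. Put
$$\Phi_{\alpha\beta}=[E_\alpha,E_\beta]-X([e_\alpha,e_\beta]),\qquad \Theta_{\alpha\beta}=[E_\alpha,F_\beta]-X([e_\alpha,f_\beta]),$$
$$d=\sum E_\alpha\otimes\varepsilon_\alpha+1\otimes d_0,\qquad \partial=\sum F_\alpha\otimes\iota_\alpha+1\otimes\partial_0.$$
Both $d$ and $\partial$ preserve $(M\otimes\Lambda)_\gamma=\bigoplus_{\mu+\eta=\gamma}M_\mu\otimes\Lambda_\eta$. Let $\kappa$ also denote the operator which acts by $\kappa(\gamma)$ on $M_\gamma$, or on $(M\otimes\Lambda)_\gamma$.

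**Lemma.** *One has*
$$d^2=\sum_{\alpha<\beta}\Phi_{\alpha\beta}\otimes\varepsilon_\alpha\varepsilon_\beta,\qquad
[\partial,d]_+-\kappa=\sum_{\alpha,\beta}\Theta_{\alpha\beta}\otimes\varepsilon_\alpha\iota_\beta+\Big(\sum_\alpha F_\alpha E_\alpha-\kappa\Big)\otimes1.$$

*Proof.* The first formula follows from the first line of (4). For the second, note that
$$\Big[\sum F_\beta\otimes\iota_\beta,\ \sum E_\alpha\otimes\varepsilon_\alpha\Big]_+=\sum[E_\alpha,F_\beta]\otimes\varepsilon_\alpha\iota_\beta+\sum F_\alpha E_\alpha\otimes1.$$
The second and third lines of (4) subtract the $\mathfrak n^-$ and $\mathfrak n$ components of $X([e_\alpha,f_\beta])$. On $M_\mu\otimes\Lambda_\eta$, the $\mathfrak h$ components and the last line of (4) leave the scalar
$$(\lambda-\mu,\eta)+(\rho,\eta)-\tfrac12(\eta,\eta)=\kappa(\mu+\eta)-\kappa(\mu).\qquad∎$$

Suppose $M$ is a highest weight module of highest weight $\lambda$. The Casimir element gives $\sum f_\alpha e_\alpha=\kappa$, so $[\partial,d]_+=\kappa$. Define $c_M$ from $e^{-\lambda}\operatorname{ch}M$ as in 1.3, so that $c_M(\gamma)$ is the Euler characteristic of $(M\otimes\Lambda)_\gamma$. The supertrace of $[\partial,d]_+$ vanishes, and therefore
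$$\kappa(\gamma)\,c_M(\gamma)=0.\tag{5}$$

**2.7.** The same conclusion follows from a quantization to first order.

**Proposition.** *If $\mathcal V$ has a half-form structure of weight $\lambda$, then $\lambda\in\mathcal A(\mathcal V)$.*

*Proof.* Let $\mathbf U=\bigoplus_pU_p(\mathfrak g)\hbar^p$. By (3), symmetrization identifies $\mathbf U/\hbar^2$ with $S(\mathfrak g)[\hbar]/\hbar^2$, with the product $a*u=au+\frac\hbar2\{a,u\}$. Put
$$\mathcal J=\{u+\hbar a\mid u\in J,\ a\in S(\mathfrak g),\ s(u)+a=0\text{ in }R\}.$$
By (2), $\mathcal J$ is a left ideal, it is stable under $\operatorname{ad}\mathfrak b$, and it contains $x-\hbar\lambda(x)$ for $x\in\mathfrak b$. Let $R'$ be the quotient by $\mathcal J$. It is free over $\mathbb C[\hbar]/\hbar^2$, with $R'/\hbar R'=R$.

It follows that $R'$ is a quotient of $\mathbf M=\bigoplus_pU_p(\mathfrak g)v\,\hbar^p\subset M(\lambda)[\hbar]$, by a submodule stable under $\hbar\mathfrak g$ and $\mathfrak b$. The operators $\hbar\partial$ and $d$ act on $\mathbf M\otimes\Lambda$, where they satisfy $[\hbar\partial,d]_+=\hbar\kappa$. They descend to $R'\otimes\Lambda$. Taking the supertrace over $\mathbb C[\hbar]/\hbar^2$ on $(R'\otimes\Lambda)_\gamma$ gives $\hbar\,\kappa(\gamma)c(\gamma)=0$. ∎

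**2.8.** We say that a subset generates $I$ *as an involutive ideal* if $I$ is the smallest involutive ideal of $S(\mathfrak n^-)$ containing it. The following theorem is proved in the next section.

**Theorem.** *Let $\mathcal V$ be an orbital variety in a complex semisimple Lie algebra, and let $\lambda\in\Omega(\mathcal V)$. The following are equivalent.*

(i) *$L(\lambda)$ is a strong quantization of $\mathcal V$.*

(ii) *$\mathcal V$ has a half-form structure of weight $\lambda$.*

(iii) *$\lambda\in\mathcal A(\mathcal V)$.*

(iv) *$I$ is generated as an involutive ideal by weight vectors whose weights $-\gamma$ satisfy $\kappa_\lambda(\gamma)c(\gamma)=0$.*

*In particular, these conditions are equivalent for $\mathcal V=\mathcal V_\lambda$ and every real $\lambda$.*

## 3. Proof of the criterion

**3.1.** By 2.5 and 2.7 we have (i)⇒(ii)⇒(iii), and (iii)⇒(iv) is trivial. It remains to prove (iv)⇒(i). Fix $\lambda\in\Omega(\mathcal V)$.

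Put $K=R\otimes\Lambda$, and let $K^i_\gamma$ be the part of $K_\gamma$ of exterior degree $i$. Then $c(\gamma)=\sum_i(-1)^i\dim K^i_\gamma$. Define
$$P=\sum a_\alpha\otimes\iota_\alpha,\qquad Q=\sum b_\alpha\otimes\varepsilon_\alpha+1\otimes d_0.$$
These are the Koszul differential of the $S(\mathfrak n^-)$-module $R$ and the cohomology differential of the $\mathfrak n$-module $R$. So $P^2=Q^2=0$. By (1) and the second line of (4),
$$[P,Q]_+=\sum[b_\alpha,a_\beta]\otimes\varepsilon_\alpha\iota_\beta+\sum a_\alpha b_\alpha\otimes1+\sum a_\delta\otimes[d_0,\iota_\delta]_+=0.$$

**3.2.** The next lemma is the only place where the hypothesis $\lambda\in\Omega(\mathcal V)$ is needed.

**Lemma.** *There is a positive definite Hermitian form on $R$ for which the $R^p_\gamma$ are mutually orthogonal and*
$$\sum_\alpha(b_\alpha^*b_\alpha-a_\alpha a_\alpha^*)=\kappa.\tag{6}$$

*Proof.* We use induction on the height of $\gamma$. Give $1\in R_0$ norm one. Both sides of (6) vanish on $R_0$.

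Let $\gamma\ne0$. The orthogonal sum $H=\bigoplus_\alpha R_{\gamma-\alpha}$ already has its form. The $a_\alpha$ and $b_\alpha$ give homogeneous maps $a:H\to R_\gamma$ and $b:R_\gamma\to H$, and $a$ is onto. Give $R_\gamma$ provisionally the quotient form, and denote adjoints for it by $\dagger$. Then the $R_\gamma^p$ are orthogonal and $aa^\dagger=1$.

The operator $B=b^\dagger b$ is positive semidefinite and preserves degree. Put $k=\kappa(\gamma)$ and
$$h=\big(B+k^2/4\big)^{1/2}-k/2.$$
If $k<0$, then $h$ is positive definite. If $k\ge0$, then $R_\gamma$ contains no semi-invariant, so $B$ is positive definite, and again so is $h$.

Replace the provisional form $(r,r')$ by $(hr,r')$. The adjoints become $a^*=a^\dagger h$ and $b^*=h^{-1}b^\dagger$. Since $B=h^2+kh$, we obtain $b^*b-aa^*=h^{-1}B-h=k$. This is (6) on $R_\gamma$. ∎

**3.3.** We apply 2.6 to $M=R$, with
$$E_\alpha=b_\alpha-a_\alpha^*,\qquad F_\alpha=a_\alpha+b_\alpha^*.$$
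These are adjoint to each other for the non-degenerate Hermitian form $\langle\ ,\ \rangle$ which equals $(-1)^p(\ ,\ )$ in degree $p$. By (6), together with the second relation of (1) and its adjoint, we have $\sum F_\alpha E_\alpha=\kappa$.

Moreover $d=Q-P^*$ and $\partial=P+Q^*$. Write $\square_P=[P,P^*]_+$ and $\square_Q=[Q,Q^*]_+$. By 3.1, $[\partial,d]_+=\square_Q-\square_P$ and $d^2=-[Q,P^*]_+$. Lemma 2.6 therefore becomes
$$\begin{aligned}
T&:=\square_Q-\square_P-\kappa=\textstyle\sum_{\alpha,\beta}\Theta_{\alpha\beta}\otimes\varepsilon_\alpha\iota_\beta,\\
Y&:=[Q,P^*]_+=-\textstyle\sum_{\alpha<\beta}\Phi_{\alpha\beta}\otimes\varepsilon_\alpha\varepsilon_\beta.
\end{aligned}\tag{7}$$
Note that $T$ is self-adjoint for the positive definite form on $K$.

**3.4.** Let $\operatorname{str}$ denote the supertrace on $K_\gamma$, taken with respect to exterior degree.

**Lemma.** *One has $\operatorname{str}(T^2)=\kappa(\gamma)^2c(\gamma)+2\operatorname{str}(Y^*Y)$.*

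*Proof.* For odd operators $x,y$ and an even operator $z$,
$$\operatorname{str}([x,y]_+z)=\operatorname{str}(x[y,z]).$$
Since $P$ commutes with $\square_P$, this gives $\operatorname{str}\square_P=\operatorname{str}\square_P^2=0$. The same holds for $Q$. Hence
$$\operatorname{str}(T^2)=\kappa(\gamma)^2c(\gamma)-2\operatorname{str}(\square_Q\square_P).$$
The Jacobi identity for the odd operators $Q,P,P^*$, together with $[P,Q]_+=0$, gives $[Q,\square_P]=-[P,Y]$. Therefore
$$\operatorname{str}(\square_Q\square_P)=\operatorname{str}(Q^*[Q,\square_P])=-\operatorname{str}(Q^*[P,Y])=-\operatorname{str}([Q^*,P]_+Y)=-\operatorname{str}(Y^*Y).\qquad∎$$

**3.5.** Call $\gamma\in Q^+$ *flat* if, for all $\alpha,\beta$, the maps
$$\Phi_{\alpha\beta}:R_\gamma\to R_{\gamma-\alpha-\beta},\qquad\Theta_{\alpha\beta}:R_{\gamma-\beta}\to R_{\gamma-\alpha}$$
vanish. Let $T_\gamma$ and $Y_\gamma$ be the restrictions of $T$ and $Y$ to $K_\gamma$, and let $\|\cdot\|$ be the Hilbert–Schmidt norm.

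**Proposition.** *Suppose that every $\eta<\gamma$ is flat. Then*
$$\|T_\gamma\|^2+2\|Y_\gamma\|^2=-\kappa(\gamma)^2c(\gamma).$$
*Consequently, either $\gamma$ is flat, or $\kappa(\gamma)\ne0$ and $c(\gamma)<0$.*

*Proof.* Consider a summand $R_\mu\otimes f_{\beta_1}\wedge\dots\wedge f_{\beta_i}$ of $K^i_\gamma$, so that $\mu+\beta_1+\dots+\beta_i=\gamma$.

By (7), $T$ acts on it through the maps $\Theta_{\alpha\beta_j}$ on $R_\mu$. These occur in the flatness condition at $\mu+\beta_j$. If $i\ge2$, then $\mu+\beta_j<\gamma$ and they vanish. If $i=0$, there are no such terms. Thus $T_\gamma$ is zero outside $K^1_\gamma$, and there its matrix entries are the maps $\Theta_{\alpha\beta}:R_{\gamma-\beta}\to R_{\gamma-\alpha}$.

Similarly, $Y$ acts through the maps $\Phi_{\alpha\beta}$ on $R_\mu$, and $\mu<\gamma$ if $i\ge1$. Thus $Y_\gamma$ is zero outside $K^0_\gamma=R_\gamma$, and there its components are the $-\Phi_{\alpha\beta}$.

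Hence $\operatorname{str}(T^2)=-\|T_\gamma\|^2$ and $\operatorname{str}(Y^*Y)=\|Y_\gamma\|^2$. The formula now follows from 3.4. Finally, $\gamma$ is flat exactly when $T_\gamma=Y_\gamma=0$. ∎

**3.6.** Let $v$ be the highest weight vector of $L(\lambda)$, and put $I'=\operatorname{gr}\operatorname{Ann}_{U(\mathfrak n^-)}v$. This ideal is involutive, being the graded ideal of a left ideal. A subscript $\gamma$ will denote weight $-\gamma$ in $I$ or $I'$, and weight $\lambda-\gamma$ in a module.

**Lemma.** *If every $\eta\le\gamma$ is flat, then $I'_\gamma=I_\gamma$.*

*Proof.* The adjoint of $\Phi_{\alpha\beta}$ for $\langle\ ,\ \rangle$ is $[F_\beta,F_\alpha]-X([f_\beta,f_\alpha])$. By flatness it vanishes as a map into $R_\eta$, for each $\eta\le\gamma$. So there are well-defined linear maps
$$\varphi:M(\lambda)_\eta\to R_\eta,\qquad f_{\beta_1}\cdots f_{\beta_k}\otimes1\mapsto F_{\beta_1}\cdots F_{\beta_k}1\qquad(\eta\le\gamma).$$
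The vanishing of the $\Theta_{\alpha\beta}$ gives $\varphi e_\alpha=E_\alpha\varphi$, by induction on the height of $\eta$.

Each $F_\beta$ is the sum of $a_\beta$ and an operator preserving degree. By induction on $p$, the map $\varphi$ therefore sends the $p$-th term of the degree filtration of $M(\lambda)_\gamma$ onto $\bigoplus_{q\le p}R^q_\gamma$. On the associated graded spaces it induces the natural map $S(\mathfrak n^-)_\gamma\to R_\gamma$. It follows that $\varphi$ is onto and that $\operatorname{gr}\ker\varphi=I_\gamma$.

Since $E_\alpha$ and $F_\alpha$ are adjoint, $\langle\ ,\ \rangle$ pulls back to the contravariant Hermitian form on $M(\lambda)_\gamma$. As $\langle\ ,\ \rangle$ is non-degenerate, $\ker\varphi$ is the radical of that form. This radical is the kernel of $M(\lambda)_\gamma\to L(\lambda)_\gamma$. ∎

**3.7.** We can now prove (iv)⇒(i). Suppose that some $\gamma$ is not flat, and choose a minimal one. By 3.5, $\kappa(\gamma)\ne0$ and $c(\gamma)<0$. By 3.6, $I'_\eta=I_\eta$ for all $\eta<\gamma$.

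By (iv), $I$ is spanned by $\mathfrak n^-I$, $\{I,I\}$ and the given generators, since this span is an involutive ideal. None of the generators has weight $-\gamma$. So $I_\gamma$ is spanned by multiples and Poisson brackets of elements of the $I_\eta$ with $\eta<\gamma$. Since $I'$ is an involutive ideal, $I_\gamma\subset I'_\gamma$. Hence $\dim L(\lambda)_\gamma\le\dim R_\gamma$.

On the other hand, $c_{L(\lambda)}(\gamma)=0$ by (5). The multiplicities of $R$ and $L(\lambda)$ agree at all $\eta<\gamma$, so
$$c(\gamma)=c(\gamma)-c_{L(\lambda)}(\gamma)=\dim R_\gamma-\dim L(\lambda)_\gamma\ge0.$$
This is a contradiction. Thus every $\gamma$ is flat, and $I'=I$ by 3.6. The proof of Theorem 2.8 is complete. ∎

**3.8.** The construction gives more than existence.

**Corollary.** *Assume that the conditions of Theorem 2.8 hold.*

(i) *The contravariant Hermitian form on $L(\lambda)$ is definite of sign $(-1)^p$ on the orthogonal complement of $U_{p-1}(\mathfrak g)v$ in $U_p(\mathfrak g)v$.*

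(ii) *Every weight $-\gamma$ of $\operatorname{Tor}^{S(\mathfrak n^-)}_i(R,\mathbb C)$ satisfies $|\lambda+\rho-\gamma|\le|\lambda+\rho|$.*

(iii) *If equality holds in* (ii), *this weight space is isomorphic to the subspace of $H_i(\mathfrak n^-,L(\lambda))$ of weight $\lambda-\gamma$.*

*Proof.* Part (i) is contained in the proof of 3.6. The weight space in (ii) is the kernel of $\square_P$ on $K^i_\gamma$. As $T=0$, we have $\square_P=\square_Q-\kappa(\gamma)$, which is positive definite if $\kappa(\gamma)<0$. This gives (ii).

If $\kappa(\gamma)=0$, then $[\partial,\partial^*]_+=\square_P+\square_Q=2\square_P$. The differential $\partial$ computes the $\mathfrak n^-$-homology of $L(\lambda)$, and (iii) follows. ∎

## 4. Strong quantization of orbital varieties

**4.1.** The argument for the next lemma is taken from [JM, 4.3]. It uses two known facts.

* The components of the associated variety of a highest weight module are closures of orbital varieties [J1].
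* The characteristic polynomials of distinct orbital varieties are linearly independent [J1, H].

The characteristic polynomial of $\mathcal V$ is the lowest non-zero homogeneous term of $\sum c(\gamma)e^{-\gamma}$, expanded as a power series on $\mathfrak h$.

**Lemma.** *A highest weight module $M$ with $\operatorname{ch}M=e^\lambda\operatorname{ch}R$ is a strong quantization of $\mathcal V$.*

*Proof.* The lowest term of $\sum c_M(\gamma)e^{-\gamma}$ is a combination, with positive coefficients, of the characteristic polynomials of the components of maximal dimension of the associated variety. By linear independence, $\overline{\mathcal V}$ is one of these components. Hence $\operatorname{gr}\operatorname{Ann}_{U(\mathfrak n^-)}v\subset I$. Equality of the characters gives equality of the ideals. ∎

**4.2. Theorem.** *Suppose that $\mathcal A(\mathcal V)\cap\Omega(\mathcal V)\ne\emptyset$. Then $\mathcal V$ has a strong quantization of highest weight $\lambda\in\mathfrak h^*$ if and only if $\lambda\in\mathcal A(\mathcal V)$.*

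*Proof.* Necessity is (5). For sufficiency, note that $\mathcal A(\mathcal V)\cap\Omega(\mathcal V)$ is open in the real points of $\mathcal A(\mathcal V)$, so it is Zariski dense in $\mathcal A(\mathcal V)$. At its points, the Shapovalov form on $M(\lambda)_\gamma$ has rank $\dim R_\gamma$ by 2.8. The rank is therefore at most $\dim R_\gamma$ throughout $\mathcal A(\mathcal V)$.

Take $\lambda_0\in\mathcal A(\mathcal V)$ and $\lambda_1\in\mathcal A(\mathcal V)\cap\Omega(\mathcal V)$. Form the Verma module over $\mathbb C[t]$ with highest weight $\lambda_0+t(\lambda_1-\lambda_0)$, and divide it by the radical of its Shapovalov form. The weight spaces of the quotient are torsion-free, hence free, and they have rank $\dim R_\gamma$. Specializing at $t=0$ gives a highest weight module with character $e^{\lambda_0}\operatorname{ch}R$. Now apply 4.1. ∎

**4.3.** Let $\mathfrak g=\mathfrak{sl}_n$, and let $\lambda$ be integral. Regard $\lambda+\rho$ as a word of length $n$, and apply the Robinson–Schensted algorithm, with rows weakly increasing. Let $m_1,m_2,\dots$ be the column lengths of the resulting shape. We use the following results.

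(a) The orbit containing $\mathcal V_\lambda$ has this shape as its Jordan type [St2]. Hence $\dim\mathcal V_\lambda=\frac12(n^2-\sum m_i^2)$.

(b) The Gelfand–Kirillov dimension of $L(\lambda)$ is also $\frac12(n^2-\sum m_i^2)$. This is due to Joseph for regular $\lambda$; the general case is in [BX].

(c) The associated variety of $L(-w\rho-\rho)$ contains $\mathbf B(\mathfrak n\cap w\mathfrak n)$ [J1, BB].

With $w$ as in 2.4, $L(\lambda)$ is obtained from $L(-w\rho-\rho)$ by translation. Each of these two modules embeds in the tensor product of the other with a finite-dimensional module [BX, §3.1]. So they have the same associated variety, and by (c) it contains $\mathcal V_\lambda$.

**Theorem.** *Let $\mathcal V$ be an orbital variety of $\mathfrak{sl}_n$, and let $\lambda$ be integral. The following are equivalent.*

(i) *$L(\lambda)$ is a strong quantization of $\mathcal V$.*

(ii) *$\mathcal V=\mathcal V_\lambda$ and $\lambda\in\mathcal A(\mathcal V)$.*

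(iii) *$\lambda\in\mathcal A(\mathcal V)\cap\Omega(\mathcal V)$.*

*Proof.* Assume (i). Then $\lambda\in\mathcal A(\mathcal V)$ by (5). The associated variety of $L(\lambda)$ is the irreducible variety $\overline{\mathcal V}$. It contains $\mathcal V_\lambda$, which has the same dimension by (a) and (b). This gives (ii). Next, (ii)⇒(iii) is 2.4, and (iii)⇒(i) is 2.8. ∎

**4.4.** Return to arbitrary $\mathfrak g$. Suppose that $\overline{\mathcal V}$ is either normal and $\mathbb Q$-Gorenstein, or a complete intersection. We claim that some power $\omega^{\otimes m}$ of the canonical sheaf of the smooth locus has a generator $\varpi$ which is a weight vector.

In the first case an invertible graded $R$-module is free, and its generator is unique up to a scalar. In the second case, let $u_1,\dots,u_N$ be a regular sequence of weight vectors generating $J$. Take $m=1$, and define $\varpi$ by requiring $\varpi\wedge du_1\wedge\dots\wedge du_N$ to be a constant volume form of $\mathfrak g$.

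Write the weight of $\varpi$ as $2m\lambda_{\mathcal V}$.

**Theorem.** *Under either hypothesis, $\lambda_{\mathcal V}\in\mathcal A(\mathcal V)$. If moreover $\lambda_{\mathcal V}\in\Omega(\mathcal V)$, then $L(\lambda_{\mathcal V})$ is a strong quantization of $\mathcal V$.*

*Proof.* For $u\in J$, the map $\xi_u=\{u,\cdot\}$ is a derivation of $R$, and $\xi_{au}=a\xi_u$. On the smooth locus, define $\operatorname{div}\xi$ by the Lie derivative: $L_\xi\varpi=m(\operatorname{div}\xi)\varpi$.

We have $\operatorname{div}\xi_u\in R$. In the first case this follows from normality. In the second, write $\{u,u_i\}=\sum_jt_{ij}u_j$. Hamiltonian vector fields preserve the volume form of $\mathfrak g$, so $\operatorname{div}\xi_u=-\sum_it_{ii}$.

Put $s(u)=\frac12\operatorname{div}\xi_u$. Then $s(x)=\lambda_{\mathcal V}(x)$ for $x\in\mathfrak h$. Also $s(e_\alpha)=0$, because $\alpha$ is not a weight of $R$. The other two identities of (2) follow from
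$$\operatorname{div}(a\xi)=a\operatorname{div}\xi+\xi(a),\qquad\operatorname{div}[\xi,\xi']=\xi(\operatorname{div}\xi')-\xi'(\operatorname{div}\xi).$$
So $s$ is a half-form structure. Now apply 2.7 and 2.8. ∎

**4.5.** The first assertion of 4.4 strongly restricts complete intersections.

**Corollary.** *Suppose that $I$ is generated by a regular sequence of weight vectors, of weights $-\gamma_1,\dots,-\gamma_r$. Then $\gamma_1,\dots,\gamma_r$ are the positive roots of a reduced crystallographic root system.*

*Proof.* Here $\lambda_{\mathcal V}+\rho=\delta:=\frac12\sum\gamma_i$. By 4.4, the exponents of
$$D=\prod_i(e^{\gamma_i/2}-e^{-\gamma_i/2})$$
lie on a sphere centred at $0$. Let $s_i$ be the reflection in $\gamma_i$. A line $\mu+\mathbb R\gamma_i$ through an exponent $\mu$ meets the sphere only in $\mu$ and $s_i\mu$. Since $1-e^{-\gamma_i}$ divides $D$, these two points are distinct, have opposite coefficients, and differ by an element of $\mathbb Z\gamma_i$.

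It follows that $s_iD=-D$, and that $D$ vanishes only to first order on the hyperplane $\gamma_i=0$. So no two of the $\gamma_j$ are proportional. By unique factorization, the set $\{\pm\gamma_j\}$ is stable under each $s_i$. It is thus a root system, possibly not crystallographic, with positive roots $\gamma_j$.

If $\gamma_j$ is simple, then $\delta$ and $s_j\delta=\delta-\gamma_j$ are both exponents of $D$. Hence $(\gamma_j,\gamma_i^\vee)\in\mathbb Z$ for all $i$. Every root is conjugate to a simple one, so the system is crystallographic. ∎

**4.6.** For normal varieties, quantization is decided in codimension one.

**Proposition.** *Let $\overline{\mathcal V}$ be normal, and let $\lambda\in\Omega(\mathcal V)$. Suppose that for some highest weight module of highest weight $\lambda$, the ideal $\operatorname{gr}\operatorname{Ann}_{U(\mathfrak n^-)}v$ has the same localization as $I$ at every point of $\overline{\mathcal V}$ of codimension at most one. Then $L(\lambda)$ is a strong quantization of $\mathcal V$.*

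*Proof.* Take $J'$ and $s'$ as in 2.5. The hypothesis at the generic point gives $J'\subset J$, so we may regard $s'$ as a map to $R$. For $u\in J$, choose $a\notin J$ with $au\in J'$, and put
$$s(u)=a^{-1}\big(s'(au)+\tfrac12\{a,u\}\big)\in\operatorname{Frac}R.$$
By the first identity of (2) for $s'$, this is unchanged when $a$ is replaced by $aa'$ with $a'\notin J$. So it is independent of $a$. Likewise $s$ extends $s'$ and satisfies the first identity of (2).

We may choose $a$ to be non-zero at any given point of codimension one. Hence $s(u)\in R$ by normality. Finally, for $x\in\mathfrak b$, the map $u\mapsto s(\{x,u\})-\{x,s(u)\}$ is $S(\mathfrak g)$-linear and vanishes on $J'$. As $R$ is a domain, it vanishes on $J$. So $s$ is a half-form structure, and 2.8 applies. ∎

**4.7.** We illustrate condition 2.8(iv) in $\mathfrak{sl}_n$, with roots $\epsilon_i-\epsilon_j$ of squared length $2$.

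Suppose that a word splits into strictly decreasing subsequences whose sets of values are nested. Then its column lengths are the lengths of these subsequences. Indeed, $k$ strictly decreasing subsequences use each value at most $k$ times, so the $k$ longest of the given ones cover as many letters as possible. The claim then follows from Greene's theorem [G].

Below, $\mathfrak m$ is the nilradical of a standard parabolic subalgebra, and the word $\lambda+\rho$ decreases by steps of one within each block. Thus $\mathfrak n_\lambda\subset\mathfrak m$, and $\kappa(\alpha)=0$ for the simple roots $\alpha$ of the Levi factor. The corresponding $f_\alpha$ generate the ideal of $\mathfrak m$ as an involutive ideal.

*Hypersurfaces.* Take blocks of sizes $c_1,\dots,c_l$, with $c_1=c_l=c$ and $c_i\ne c$ otherwise. By [JM, 2.18–2.20], $\mathfrak m$ contains a unique orbital variety $\mathcal V$ whose column lengths are $c+1,c-1,c_2,\dots,c_{l-1}$. It is cut out in $\mathfrak m$ by one equation, of weight $-\gamma$, where $\gamma=\sum_{i\le c}(\epsilon_i-\epsilon_{n+1-i})$.

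Fill the first block with $c,\dots,1$ and the last with $c-1,\dots,0$. Fill a middle block with $c_i,\dots,1$ if $c_i<c$, and with $c_i-1,\dots,0$ if $c_i>c$. Attaching the final $0$ to the first block gives nested subsequences of the required lengths. So $\mathcal V=\mathcal V_\lambda$. Also $\kappa(\gamma)=c-c=0$. Hence $L(\lambda)$ is a strong quantization, which is the quantization theorem of [JM, 4.3] in the basic case to which that paper reduces.

*Higher codimension.* Take three blocks of sizes $p,q,r$, with $q\ge p+r$, and let $0\le k<\min(p,r)$. Put
$$Z=\{x\in\mathfrak m\mid\operatorname{rk}x^2\le k\}.$$
The non-zero block of $x^2$ is the product of a $p\times q$ matrix and a $q\times r$ matrix. The zero fibre of this multiplication map is reduced and irreducible of codimension $pr$ [DS]. By homogeneity the map is flat with integral fibres. Hence $Z$ is irreducible of codimension $(p-k)(r-k)$ in $\mathfrak m$, and its ideal in $\mathfrak m$ is generated by the minors of $x^2$ of size $k+1$.

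These minors span a simple module for the Levi factor. So they are obtained by Poisson brackets with the Levi $f_\alpha$ from a single minor, of weight $-\gamma$, where $\gamma=\sum_{i=0}^k(\epsilon_{p-i}-\epsilon_{p+q+1+i})$. Take
$$\lambda+\rho=(p+r-k,\dots,r-k+1\mid q,\dots,1\mid r,\dots,1).$$
For $x\in\mathfrak n_\lambda$, at most $k$ rows of $x^2$ are non-zero, so $\mathcal V_\lambda\subset Z$. The column lengths are $q$, $p+r-k$ and $k$, which gives $\dim\mathcal V_\lambda=\dim Z$. Thus $Z=\overline{\mathcal V}_\lambda$. Finally $(\lambda+\rho,\gamma)=k+1$, so $\kappa(\gamma)=0$. Hence $L(\lambda)$ is a strong quantization.

**4.8.** The criterion also gives negative results. In $\mathfrak{sl}_6$, let $\mathcal V=\mathcal V_\mu$ with $\mu+\rho=(4,3,5,2,6,1)$. The space $\mathfrak n_\mu$ consists of the matrices supported in the positions $(1,3)$, $(2,3)$, $(1,5)$, $(2,5)$, $(3,5)$, $(4,5)$. So $\mathcal V$ lies in the nilradical with blocks $(2,2,2)$.

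**Proposition.** *This orbital variety has no simple strong quantization.*

*Proof.* Let $\alpha_1,\dots,\alpha_5$ be the simple roots. The projection of $\mathcal V$ to the indices $1,\dots,4$ is dense in the variety of singular $2\times2$ blocks. So, for $\gamma$ in the span of $\alpha_1,\alpha_2,\alpha_3$, the integer $c(\gamma)$ is the coefficient of $e^{-\gamma}$ in
$$(1-e^{-\alpha_1})(1-e^{-\alpha_3})(1-e^{-\alpha_1-2\alpha_2-\alpha_3}).$$
The same holds for the indices $3,\dots,6$. Hence any $\lambda\in\mathcal A(\mathcal V)$ has $(\lambda+\rho,\alpha_i)=1,0,1,0,1$ for $i=1,\dots,5$. In particular $\lambda$ is integral.

The $(2,5)$ entry of $x^2$ is non-zero on $\mathfrak n_\mu$. It is a semi-invariant of weight $-\gamma$, where $\gamma=\alpha_2+\alpha_3+\alpha_4$. Since $\kappa_\lambda(\gamma)=0$, we have $\lambda\notin\Omega(\mathcal V)$. Now apply (5) and 4.3. ∎

## Appendix: Index of Notation

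Symbols are listed under the paragraph in which they are introduced.

| Paragraph | Symbols |
|---|---|
| 1.1 | $\mathfrak g,\ \mathfrak n^-,\ \mathfrak h,\ \mathfrak n,\ \mathcal V,\ I,\ R$ |
| 1.3, 1.4 | $c(\gamma),\ \kappa_\lambda,\ \mathcal A(\mathcal V),\ \Omega(\mathcal V)$ |
| 2.1 | $\Delta^+,\ Q^+,\ \mathbf B,\ \mathfrak b,\ e_\alpha,\ f_\alpha,\ M(\lambda),\ L(\lambda),\ U_p,\ [\ ,\ ]_+$ |
| 2.2 | $J,\ R_\gamma^p,\ a_\alpha,\ b_\alpha$ |
| 2.4 | $\mathfrak n_\lambda,\ \mathcal V_\lambda$ |
| 2.5 | $s,\ s',\ J'$ |
| 2.6 | $\Lambda,\ \varepsilon_\alpha,\ \iota_\alpha,\ d_0,\ \partial_0,\ E_\alpha,\ F_\alpha,\ X,\ \Phi_{\alpha\beta},\ \Theta_{\alpha\beta},\ d,\ \partial,\ c_M$ |
| 3.1 | $K^i_\gamma,\ P,\ Q$ |
| 3.3 | $\langle\ ,\ \rangle,\ \square_P,\ \square_Q,\ T,\ Y$ |
| 3.6 | $I'$ |
| 4.4 | $\varpi,\ \lambda_{\mathcal V}$ |
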